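\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumptions}[theorem]{Assumptions}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\begin{abstract}
We determine, up to an additive constant, the least length of three error-detecting CSS codes on which the transversal CCZ gate acts as $k$ logical CCZ gates.
For qubits the answer is $\frac{8}{3}k + O(1)$.
We construct triples of $[[8m+8,3m,2]]$ codes, which surpass the asymptotic rate $1/3$ of the Bravyi--Haah codes, and we use orthogonal geometry over a perfect field of characteristic~$2$ to prove that no triple of qubit CSS codes of distance at least~$2$ reaches rate $3/8$.
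Over every other finite field the answer is $2k + O(1)$.
\end{abstract}

\title[Transversal CCZ gates]{Transversal CCZ gates: The optimal rate of error-detecting qubit CSS codes is $3/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How many unreliable multiplications does it take to carry out $k$ multiplications in which any single fault is noticed?
In a quantum computer, the multiplication in question is the CCZ gate, which sends the three-qubit basis state $|a,b,c\rangle$ to $(-1)^{abc}|a,b,c\rangle$.
This gate is equivalent to the Toffoli gate, it completes the Clifford group to a universal gate set, and protecting it from noise is one of the main costs of fault-tolerant computation~\cite{PR13,HH18}.
The simplest protection is to encode each of the three registers and to apply the gate \emph{transversally}, that is, one position at a time.
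In this paper we find the exact asymptotic price of doing so.

The question is one of linear algebra over a finite field $\F_q$, with $q=2$ for qubits.
A \emph{CSS code}~\cite{CS96,St96} that stores $k$ logical qudits in $n$ physical qudits is specified by a subspace $C \leq \F_q^n$ and a linear surjection $\lambda \colon C \to \F_q^k$.
Given three such codes, the transversal CCZ gate performs the $k$ logical CCZ gates precisely when
\begin{equation}
\label{eq: CCZ}
\sum_{x=1}^n a(x)\, b(x)\, c(x) = \sum_{j=1}^k \lambda_1(a)_j\, \lambda_2(b)_j\, \lambda_3(c)_j
\qquad \text{for } a \in C_1,\ b \in C_2,\ c \in C_3;
\end{equation}
see~\cite{GG25,ET26}.
The three codes are allowed to differ, as they do for three-dimensional surface codes~\cite{VB19}.
The ratio $k/n$ is the \emph{rate}, and the least one can ask of the codes is that they be \emph{error-detecting}, meaning that each has distance at least~$2$.

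\begin{problem}
\label{prob: main}
What is the least length $n_q(k)$ of three error-detecting CSS codes that satisfy~\eqref{eq: CCZ}?
In particular, what is the best possible rate for qubits?
\end{problem}

The benchmark for qubits dates from 2013.
Bravyi and Haah~\cite{BH12} constructed \textbf{triorthogonal codes} with parameters $[[3k+8,k,2]]$ for even $k$.
Paetznick and Reichardt~\cite{PR13} then showed that three copies of any triorthogonal code satisfy~\eqref{eq: CCZ}, and they used this to distill $k$ Toffoli states from $3k+8$ noisy ones.
Many other constructions have followed, from the error-detecting $[[10k+2,k,2]]$ codes of Cao and Lackey~\cite{CL26} to families with constant rate and linear distance~\cite{GG25,Ng25} (see also~\cite{WHY24}).
To our knowledge, none of them has rate above $1/3$.
Less is known about obstructions.
Short triorthogonal codes have been classified~\cite{NH22}, and a simple dimension count limits the rate to $1/2$ over any field.
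Reed--Solomon codes approach $1/2$ when the field is large~\cite{KT19}, so a better bound for qubits has to use something particular to~$\F_2$.

We solve Problem~\ref{prob: main} up to an additive constant, and for qubits the optimal rate turns out to be neither $1/3$ nor $1/2$.
Specifically,
\begin{equation}
\label{eq: main}
\frac{8k}{3} + 2 \;\leq\; n_2(k) \;\leq\; 8 \Bigl\lceil \frac{k}{3} \Bigr\rceil + 8
\qquad \text{for every } k \geq 1.
\end{equation}
The upper bound (Theorem~\ref{thm: construction}) comes from an identity that expresses six monomials as a sum of eight protected products, copies of which are chained into a telescoping sum.
For the lower bound (Theorem~\ref{thm: bound}), we divide each code by a generic stabilizer to obtain three mutually orthogonal subspaces of an $n$-dimensional space.
The rate can exceed $1/3$ only to the extent that these subspaces have a common intersection, and we control the intersection using the fact that the span of a binary code over an extension field is closed under squaring.
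The constant $3/8$ belongs to qubits alone, since $2k+2 \leq n_q(k) \leq 2k+4$ whenever $q \geq 3$ (Proposition~\ref{prop: qudits} and Corollary~\ref{cor: half}).

Our lower bound applies at every distance $d \geq 2$, while our codes have distance exactly~$2$.
The results concern the gate~\eqref{eq: CCZ} and the distillation protocols built from it.
They do not restrict protocols that test magic states by measuring non-Pauli operators, such as those of~\cite{Jo13,HHPW17}.

Section~\ref{sec: prelim} fixes notation and reduces error detection to a condition on supports.
Section~\ref{sec: examples} gives small examples and treats fields with more than two elements.
We construct the qubit codes in Section~\ref{sec: telescoping}.
Section~\ref{sec: bounds} proves that their rate is asymptotically optimal, and it closes with some open problems.

\section{Preliminaries}
\label{sec: prelim}

No quantum mechanics is needed beyond this section, where we translate Problem~\ref{prob: main} into the form used in the proofs.

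\begin{assumptions}
We write $\F = \F_q$ and $[n] = \{1,\dotsc,n\}$, and $k$ is always a positive integer.
Vectors of length $n$ are treated as functions on $[n]$, and they are multiplied pointwise.
For vectors $a,b,c$ of a common length over any field, we put
\[
T(a,b,c) = \sum_x a(x)\, b(x)\, c(x),
\]
so that $T(a,b,c)$ depends only on the product $abc$.
The \textbf{support} of a subspace $V$, denoted $\supp V$, is the set of positions at which some member of $V$ is nonzero.
\end{assumptions}

\begin{definition}
A \textbf{CCZ triple} of length $n$ and dimension $k$ over $\F$ consists of subspaces $C_1,C_2,C_3 \leq \F^n$ and linear surjections $\lambda_i \colon C_i \to \F^k$ such that
\begin{equation}
\label{eq: triple}
T(a,b,c) = T(\lambda_1 a, \lambda_2 b, \lambda_3 c)
\qquad \text{for } a \in C_1,\ b \in C_2,\ c \in C_3.
\end{equation}
We call $S_i = \Ker \lambda_i$ the $i$-th \textbf{stabilizer space}, and we write $s_i = \dim S_i$.
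The triple is \textbf{full} if $\supp S_i = [n]$ for every $i \in [3]$.
\end{definition}

The $i$-th quantum code is spanned by the uniform superpositions over cosets of $S_i$ in $C_i$, and $\lambda_i$ labels these states.
Its $X$-type stabilizers are indexed by $S_i$, and its $Z$-type stabilizers by the dual code $C_i^\perp$.
Its \textbf{distance} is the least Hamming weight of a vector in
\[
(C_i \setminus S_i) \cup (S_i^\perp \setminus C_i^\perp).
\]
Thus $n_q(k)$ is the least length of a CCZ triple of dimension $k$ whose three distances are at least $2$.

In building one triple from another, the following lemma spares us from checking that various maps are injective.

\begin{lemma}
\label{lem: image}
For $i \in [3]$, let $D_i$ be a vector space over $\F$, and let $E_i \colon D_i \to \F^n$ and $\mu_i \colon D_i \to \F^k$ be linear maps with $\mu_i$ surjective.
Suppose that
\[
T(E_1 a, E_2 b, E_3 c) = T(\mu_1 a, \mu_2 b, \mu_3 c)
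\qquad \text{for } a \in D_1,\ b \in D_2,\ c \in D_3.
\]
Then there is a CCZ triple of dimension $k$ with $C_i = E_i(D_i)$ and $S_i = E_i(\Ker \mu_i)$.
\end{lemma}

\begin{proof}
Suppose $E_1 a = 0$.
Given $j \in [k]$, choose $b$ and $c$ so that $\mu_2 b$ and $\mu_3 c$ both equal the $j$-th standard basis vector.
The hypothesis then reads $0 = (\mu_1 a)_j$.
Hence $\Ker E_1 \leq \Ker \mu_1$, and the same holds for the other two indices.
We may therefore define $\lambda_i(E_i a) = \mu_i a$.
\end{proof}

\begin{proposition}
\label{prop: full}
Every full triple is error-detecting, and $n_q(k)$ is the least length of a full triple of dimension $k$.
Moreover, $n_q(k) \leq n_q(k+1)$.
\end{proposition}

\begin{proof}
In a full triple, $S_i^\perp$ has no vector of weight one.
If $a \in C_1$ were supported on a single position $x$, then we could choose $b \in S_2$ and $c \in S_3$ that are nonzero at $x$, and $T(a,b,c) \neq 0$ would contradict~\eqref{eq: triple}.
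The same goes for $C_2$ and $C_3$, so all three distances are at least $2$.

Conversely, take an error-detecting triple.
Every vector of weight one in $S_i^\perp$ lies in $C_i^\perp$, which says that $\supp S_i = \supp C_i$.
Positions outside $X = \bigcap_i \supp C_i$ contribute nothing to the left side of~\eqref{eq: triple}.
Applying Lemma~\ref{lem: image} with $E_i$ the restriction to $X$, we get a full triple of the same dimension and of length $|X| \leq n$.

For the last assertion, start with a full triple of dimension $k+1$ and replace each $C_i$ by the subspace on which the last coordinate of $\lambda_i$ vanishes.
\end{proof}

Our constructions will be presented as polynomial identities.

\begin{corollary}
\label{cor: identity}
Suppose that
\[
\sum_{j=1}^k a_j b_j c_j = \sum_{x=1}^n L_x(a_0,\dotsc,a_k)\, M_x(b_0,\dotsc,b_k)\, N_x(c_0,\dotsc,c_k),
\]
where $L_x$, $M_x$, $N_x$ are linear forms over $\F$ in which $a_0$, $b_0$, $c_0$, respectively, have nonzero coefficients.
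Then there is a full triple of length $n$ and dimension $k$ with $s_1 = s_2 = s_3 = 1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem: image} with $D_i = \F^{k+1}$, where $E_i$ evaluates the $n$ linear forms and $\mu_i$ forgets the coordinate with index $0$.
\end{proof}

\section{First examples}
\label{sec: examples}

We begin with two familiar qubit triples, and then we show that a third field element is enough to reach rate $1/2$ asymptotically.

\begin{example}
\label{ex: cube}
A monomial in $u,v,w$ has nonzero sum over $\F_2^3$ if and only if it involves all three variables.
Consequently,
\[
\sum_{u,v,w \in \F_2} (a_0 + a_1 u + a_2 v)(b_0 + b_1 v + b_2 w)(c_0 + c_1 w + c_2 u) = a_1 b_1 c_1 + a_2 b_2 c_2.
\]
This gives a full triple of length $8$ and dimension $2$, made of three subcodes of the well-known $[[8,3,2]]$ code (cf.~\cite{CH17}).
Together with~\eqref{eq: main}, it shows that $n_2(2) = 8$.
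\end{example}

\begin{example}
A binary matrix is triorthogonal if the product of any two or three distinct rows has even weight.
Let $C$ be its row space, and let $\lambda \colon C \to \F_2^k$ record the coefficients of the $k$ rows of odd weight.
Then three copies of $(C,\lambda)$ form a CCZ triple~\cite{PR13}.
The matrices of~\cite{BH12} give $n_2(k) \leq 3k+8$ for even $k$.
\end{example}

The next construction uses polynomial interpolation, as in the Reed--Solomon codes of~\cite{KT19}.
We interpolate each logical gate separately, so the field need not grow with $k$.

\begin{proposition}
\label{prop: qudits}
If $q \geq 3$, then $n_q(k) \leq 2k+4$.
\end{proposition}

\begin{proof}
Choose $\theta \in \F \setminus \{0,1\}$, and put $p_j(u) = (a_j + u a_0)(b_j + u b_0)(c_j + u c_0)$ for $j \in [k]$.
Expanding in powers of $u$, we find that
\[
\frac{\theta p_j(1) - p_j(\theta)}{\theta - 1}
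= a_j b_j c_j - \theta (a_j b_0 c_0 + a_0 b_j c_0 + a_0 b_0 c_j) - \theta(\theta+1) a_0 b_0 c_0.
\]
Write $\hat{a} = a_0 + a_1 + \dotsb + a_k$, and define $\hat{b}$ and $\hat{c}$ in the same way.
Summing over $j$ gives
\begin{align*}
\sum_{j=1}^k a_j b_j c_j
&= \sum_{j=1}^k \frac{\theta p_j(1) - p_j(\theta)}{\theta - 1}
+ \theta \bigl( \hat{a} b_0 c_0 + a_0 \hat{b} c_0 + a_0 b_0 \hat{c} \bigr) \\
&\qquad + \theta \bigl( k(\theta+1) - 3 \bigr) a_0 b_0 c_0.
\end{align*}
Discard the last term if it is zero, absorb each remaining scalar into a linear factor, and apply Corollary~\ref{cor: identity}.
\end{proof}

\section{Qubit triples from telescoping sums}
\label{sec: telescoping}

This section proves the upper bound in~\eqref{eq: main}.
All of its arithmetic takes place over~$\F_2$.

\begin{theorem}
\label{thm: construction}
For every $m \geq 1$, there is a full CCZ triple over $\F_2$ of length $8m+8$ and dimension $3m$.
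In particular, $n_2(k) \leq 8 \lceil k/3 \rceil + 8$ for every $k$.
\end{theorem}

We start from the identity
\begin{equation}
\label{eq: four}
uv + (u+p)(v+r') + (u+p')(v+r) + (u+p+p')(v+r+r') = pr + p'r',
\end{equation}
which expresses the transversal CZ gate on two blocks of the $[[4,2,2]]$ code.
Its right side does not involve $u$ or $v$.
When several copies of~\eqref{eq: four} are added together, we can use this freedom to make terms coincide and cancel.
(Campbell and Howard exploit a similar cancellation to save $T$ gates in~\cite{CH17}.)
In the next lemma, three copies lose four of their twelve terms.

\begin{lemma}
\label{lem: eight}
Put $X = x + x_3 + x_3'$ and $Y = y + y_3 + y_3'$.
Multiply the three entries in each row of the array
\[
\begin{array}{l|l|l}
x & Y + y_1 & z + z_1' \\
x & Y + y_1' & z + z_1 \\
x & Y + y_1 + y_1' & z + z_1 + z_1' \\
\hline
X + x_2 & y & z + z_2' \\
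X + x_2' & y & z + z_2 \\
X + x_2 + x_2' & y & z + z_2 + z_2' \\
\hline
x + x_3 & y + y_3 & z \\
x + x_3' & y + y_3' & z
\end{array}
\]
and add the eight products.
The result is
\begin{equation}
\label{eq: eight}
x\,(y_1 z_1 + y_1' z_1') + y\,(x_2 z_2 + x_2' z_2') + z\,(x_3 y_3 + x_3' y_3').
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq: four} with $(u,v) = (Y,z)$, the first three rows contribute
\[
x\,(y_1 z_1 + y_1' z_1') + xYz.
\]
By~\eqref{eq: four} with $(u,v) = (X,z)$, the next three contribute
\[
y\,(x_2 z_2 + x_2' z_2') + Xyz.
\]
Finally, take $(u,v) = (x,Y)$ and $(p,p',r,r') = (x_3,x_3',y_3,y_3')$.
The four terms on the left of~\eqref{eq: four} become $xY$, $(x+x_3)(y+y_3)$, $(x+x_3')(y+y_3')$, and $Xy$.
Hence the last two rows contribute
\[
z\,(x_3 y_3 + x_3' y_3') + xYz + Xyz.
\]
Each of $xYz$ and $Xyz$ has now appeared twice, and what remains is~\eqref{eq: eight}.
\end{proof}

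\begin{proof}[Proof of Theorem~\ref{thm: construction}]
Index the $3m$ logical variables of each register as $a_{i,t}$, $b_{i,t}$, $c_{i,t}$, where $i \in [3]$ and $t \in [m]$, and let these symbols stand for $0$ when $t \in \{0,m+1\}$.
For $0 \leq t \leq m$, define the partial sums
\[
\alpha_t = a_0 + \sum_{r=1}^t a_{1,r},
\qquad
\beta_t = b_0 + \sum_{r=1}^t b_{2,r},
\qquad
\gamma_t = c_0 + \sum_{r=1}^t c_{3,r}.
\]
For each such $t$, apply Lemma~\ref{lem: eight} with $(x,y,z) = (\alpha_t,\beta_t,\gamma_t)$ and
\begin{align*}
(x_i, x_i') &= (a_{i,t}, a_{i,t+1}) \quad \text{for } i \in \{2,3\}, \\
(y_i, y_i') &= (b_{i,t}, b_{i,t+1}) \quad \text{for } i \in \{1,3\}, \\
(z_i, z_i') &= (c_{i,t}, c_{i,t+1}) \quad \text{for } i \in \{1,2\}.
\end{align*}
This produces $8(m+1)$ products of three linear forms, one form in the variables of each register.
Every entry in the first column of the array contains $x$ with coefficient~$1$, so every first factor contains $a_0$ with coefficient~$1$.
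Likewise, every second factor contains $b_0$ and every third factor contains $c_0$.

Now we add up~\eqref{eq: eight} over $t$.
Its first summand telescopes:
\[
\sum_{t=0}^m \alpha_t \bigl( b_{1,t} c_{1,t} + b_{1,t+1} c_{1,t+1} \bigr)
= \sum_{t=1}^m (\alpha_t + \alpha_{t-1})\, b_{1,t} c_{1,t}
= \sum_{t=1}^m a_{1,t} b_{1,t} c_{1,t}.
\]
In the same way, the other two summands give $\sum_t a_{2,t} b_{2,t} c_{2,t}$ and $\sum_t a_{3,t} b_{3,t} c_{3,t}$.
The $8m+8$ products therefore sum to $\sum_{i,t} a_{i,t} b_{i,t} c_{i,t}$, and Corollary~\ref{cor: identity} supplies the triple.
The bound for general $k$ follows from Proposition~\ref{prop: full}.
\end{proof}

\begin{remark}
In Theorem~\ref{thm: construction}, each $S_i$ is spanned by the all-ones vector.
Since $C_i$ contains a nonconstant vector, $S_i^\perp \setminus C_i^\perp$ contains a vector of weight two, and the quantum codes have parameters $[[8m+8,3m,2]]$.
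They can replace the Bravyi--Haah codes in the distillation procedure of~\cite{PR13}.
One prepares the encoded uniform superpositions, applies $8m+8$ CCZ gates that are subject to independent phase errors, measures the one $X$-type stabilizer of each block, and decodes.
Any single faulty gate is detected.
The result is $3m$ CCZ states with quadratically suppressed error, at an asymptotic cost of $8/3$ inputs per output in the limit of weak noise.
\end{remark}

\section{Lower bounds from orthogonal geometry}
\label{sec: bounds}

We now show that the constant $8/3$ in Theorem~\ref{thm: construction} cannot be lowered.

\begin{theorem}
\label{thm: bound}
Every full CCZ triple over $\F_2$ of length $n$ and dimension $k$ satisfies
\[
3n \geq 8k + 2(s_1 + s_2 + s_3).
\]
In particular, $n_2(k) \geq \frac{8}{3}k + 2$.
\end{theorem}

The proof compares two estimates for the dimension of one subspace $W$.
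The estimate from below is valid over every field, and the estimate from above is special to $\F_2$.

\subsection{Three orthogonal subspaces}

Fix a full triple over $\F$.
For $i \in [3]$, choose a basis $e_{i,1},\dotsc,e_{i,s_i}$ of $S_i$, and introduce independent indeterminates $t_{i,1},\dotsc,t_{i,s_i}$.
Let $\K$ be a field containing $\F$ and all of these indeterminates, and let $\mathcal{C}_i$ be the $\K$-span of $C_i$ in $\K^n$.
Then $\dim_\K \mathcal{C}_i = k + s_i$, and $\lambda_i$ extends to a $\K$-linear surjection $\mathcal{C}_i \to \K^k$.
Since both sides of~\eqref{eq: triple} are trilinear, that identity continues to hold on $\mathcal{C}_1 \times \mathcal{C}_2 \times \mathcal{C}_3$.

The \textbf{generic stabilizer}
\[
f_i = \sum_{l=1}^{s_i} t_{i,l}\, e_{i,l} \in \mathcal{C}_i
\]
satisfies $\lambda_i f_i = 0$, and it has no zero entry because the triple is full.
Define
\[
V_i = \{ h \in \K^n : f_i h \in \mathcal{C}_i \}
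\qquad \text{and} \qquad
W = V_1 \cap V_2 \cap V_3.
\]
Multiplication by $f_i$ is an isomorphism $V_i \to \mathcal{C}_i$, so $\dim V_i = k + s_i$.
Next, equip $\K^n$ with the nondegenerate symmetric bilinear form
\[
\langle g, h \rangle = \sum_{x \in [n]} f_1(x) f_2(x) f_3(x)\, g(x)\, h(x).
\]
For $g \in V_1$ and $h \in V_2$, we have $\langle g, h \rangle = T(f_1 g, f_2 h, f_3) = 0$ by~\eqref{eq: triple}.
The other pairs behave in the same way, so $V_1$, $V_2$, and $V_3$ are mutually orthogonal.
The dimensions of two orthogonal subspaces sum to at most $n$, and this recovers the simple bound mentioned in the introduction.

\begin{corollary}
\label{cor: half}
For every $q$ and $k$, we have $n_q(k) \geq 2k+2$.
\end{corollary}

Taking all three subspaces into account gives more.

\begin{lemma}
\label{lem: lower}
We have $\dim W \geq 3k + s_1 + s_2 + s_3 - n$.
\end{lemma}

\begin{proof}
The intersection $V_1 \cap V_2$ is orthogonal to $V_1$ because it lies in $V_2$, and it is orthogonal to $V_2$ because it lies in $V_1$.
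Hence $V_1 + V_2$ is orthogonal to $(V_1 \cap V_2) + V_3$, and
\begin{align*}
n &\geq \dim(V_1 + V_2) + \dim (V_1 \cap V_2) + \dim V_3 - \dim W \\
&= \dim V_1 + \dim V_2 + \dim V_3 - \dim W. \qedhere
\end{align*}
\end{proof}

\subsection{Square roots of stabilizers}

From now on $\F = \F_2$, and we make a particular choice of $\K$.
Consider the ring of polynomials over $\F_2$ in the $t_{i,l}$ whose exponents are allowed to be nonnegative dyadic rationals, and let $\K$ be its field of fractions.
For $i \in \{1,2\}$, halving the exponents of $t_{i,1},\dotsc,t_{i,s_i}$ while leaving all other exponents alone defines an automorphism $\varphi_i$ of $\K$.
Squaring is an automorphism as well.

Let any automorphism $\varphi$ of $\K$ act on vectors entry by entry.
It carries $\K$-subspaces to $\K$-subspaces of the same dimension.
Since $C_i$ and $\lambda_i$ are defined over the prime field,
\begin{equation}
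\label{eq: Galois}
\varphi(\mathcal{C}_i) = \mathcal{C}_i
\qquad \text{and} \qquad
\lambda_i \circ \varphi = \varphi \circ \lambda_i
\qquad \text{for } i \in [3].
\end{equation}
In particular, $a^2 \in \mathcal{C}_i$ whenever $a \in \mathcal{C}_i$.
(This is the same property that improves the distance of binary BCH and Goppa codes~\cite{MS77}.)

Our goal is the following counterpart of Lemma~\ref{lem: lower}.

\begin{proposition}
\label{prop: upper}
We have $3 \dim W \leq k + s_1 + s_2 + s_3$.
\end{proposition}

To prove it, we compare $W$ with its conjugates.
For $i \in \{1,2\}$, put
\[
W_i = \varphi_i(W)
\qquad \text{and} \qquad
U_i = W \cap W_i.
\]
The automorphism $\varphi_1$ fixes $f_2$ and $f_3$, so it preserves $V_2$ and $V_3$ by~\eqref{eq: Galois}.
Similarly, $\varphi_2$ preserves $V_1$ and $V_3$.
Therefore
\begin{equation}
\label{eq: conjugates}
W_1 \leq V_2 \cap V_3
\qquad \text{and} \qquad
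W_2 \leq V_1 \cap V_3.
\end{equation}
For $i \in [3]$ we also define a linear map
\[
\pi_i \colon V_i \to \K^k,
\qquad
\pi_i(h) = \lambda_i(f_i h),
\]
whose kernel has dimension $s_i$.
The next lemma says that a logical coordinate used by $U_i$ in the $i$-th register is unavailable to all of $W$ in the other two.

\begin{lemma}
\label{lem: disjoint}
Let $i \in \{1,2\}$ and $i' \in [3] \setminus \{i\}$.
Then $\pi_i(U_i)$ and $\pi_{i'}(W)$ have disjoint supports.
\end{lemma}

\begin{proof}
We write out the case $(i,i') = (1,2)$, as the others differ only in the order of the arguments of $T$.
Fix $j \in \supp \pi_1(U_1)$, and choose $h \in U_1$ with $\pi_1(h)_j \neq 0$.
Choose $c \in \mathcal{C}_3$ so that $\lambda_3 c$ is the $j$-th standard basis vector.
By~\eqref{eq: triple},
\begin{equation}
\label{eq: product}
\pi_1(g)_j\, \pi_2(g')_j = T(f_1 g, f_2 g', c)
\qquad \text{for } g,g' \in W.
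\end{equation}

First we show that $\pi_2(h)_j = 0$.
Since $h \in W_1$, we can write $h = \varphi_1(h_0)$ with $h_0 \in V_1$, and then $\varphi_1(f_1)\, h = \varphi_1(f_1 h_0)$ belongs to $\mathcal{C}_1$.
The vectors $e_{1,l}$ have entries in $\F_2$, so
\[
\varphi_1(f_1)^2 = \Bigl( \sum_l t_{1,l}^{1/2}\, e_{1,l} \Bigr)^2 = \sum_l t_{1,l}\, e_{1,l} = f_1.
\]
As $\mathcal{C}_1$ is closed under squaring, it follows that $f_1 h^2 \in \mathcal{C}_1$.
We may therefore move a factor of $h$ from the second argument of $T$ to the first and apply~\eqref{eq: triple} again:
\[
\pi_1(h)_j\, \pi_2(h)_j = T(f_1 h, f_2 h, c) = T(f_1 h^2, f_2, c) = 0,
\]
where the last equality holds because $\lambda_2 f_2 = 0$.
Thus $\pi_2(h)_j = 0$.

Now let $g \in W$ be arbitrary.
The right side of~\eqref{eq: product} is symmetric in $g$ and $g'$, and so
\[
\pi_1(h)_j\, \pi_2(g)_j = \pi_1(g)_j\, \pi_2(h)_j = 0.
\]
Hence $\pi_2(g)_j = 0$, and $j \notin \supp \pi_2(W)$.
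\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: upper}]
Write $w = \dim W$ and $u_i = \dim U_i$, and consider the subspace $Z = W + W_1 + W_2$, which lies in $V_3$ by~\eqref{eq: conjugates}.
We claim that
\begin{equation}
\label{eq: dim Z}
\dim Z = 3w - u_1 - u_2.
\end{equation}
Indeed, $W_1$ and $W_2$ have dimension $w$, so $\dim(W + W_1) = 2w - u_1$.
By~\eqref{eq: conjugates} we have $W + W_1 \leq V_2$ and $W_2 \leq V_1 \cap V_3$.
The intersection $(W + W_1) \cap W_2$ therefore lies in $W$, and so it equals $U_2$.
This gives~\eqref{eq: dim Z}.

Next, $\varphi_1$ and $\varphi_2$ both fix $f_3$, so they commute with $\pi_3$ by~\eqref{eq: Galois}.
A field automorphism does not change which entries of a vector are zero.
Hence $\pi_3(W)$, $\pi_3(W_1)$, and $\pi_3(W_2)$ have the same support, which is then also the support of $\pi_3(Z)$.
Since $U_2 \leq W$, Lemma~\ref{lem: disjoint} shows that the three subspaces
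\[
\pi_1(U_1), \qquad \pi_2(U_2), \qquad \pi_3(Z)
\]
of $\K^k$ have pairwise disjoint supports.
Their dimensions sum to at most $k$, and we conclude that
\[
k \geq (u_1 - s_1) + (u_2 - s_2) + (3w - u_1 - u_2 - s_3) = 3w - s_1 - s_2 - s_3. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: bound}]
Put $s = s_1 + s_2 + s_3$.
By Lemma~\ref{lem: lower} and Proposition~\ref{prop: upper},
\[
3(3k + s - n) \leq 3 \dim W \leq k + s,
\]
which rearranges to $3n \geq 8k + 2s$.
A full triple has $s \geq 3$, so the bound on $n_2(k)$ follows from Proposition~\ref{prop: full}.
\end{proof}

\begin{example}
In the triple of Theorem~\ref{thm: construction}, each $f_i$ is a constant vector, so $V_i = \mathcal{C}_i$.
The positions fall into $m+1$ groups of eight.
The variables $a_0, a_{1,1},\dotsc,a_{1,m}$ can give the partial sums $\alpha_0,\dotsc,\alpha_m$ any values, so $C_1$ contains the indicator function of every group.
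The same is true of $C_2$ and $C_3$.
Hence $\dim W \geq m+1$, and Proposition~\ref{prop: upper} holds with equality.
\end{example}

\begin{remark}
The bound $n \geq \frac{8}{3}k + 2$ does not really require transversality.
Take three error-detecting qubit CSS codes of any lengths, and suppose that the $k$ logical gates are performed by a circuit of $n$ CCZ gates, each acting on one qubit from every block.
Apply Lemma~\ref{lem: image} with $E_i$ listing the $n$ coordinates on which the gates act.
The resulting triple has $\supp S_i = \supp C_i$, and it restricts to a full triple as in the proof of Proposition~\ref{prop: full}.
By passing to subcodes, the bound also applies when the logical action is any trilinear form that restricts to $\sum_{j \leq k} a_j b_j c_j$ on suitable subspaces.
\end{remark}

Theorem~\ref{thm: bound} extends by averaging to controlled-$Z$ gates with more controls.

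\begin{corollary}
\label{cor: more blocks}
Let $\ell \geq 3$, and for $i \in [\ell]$ let $\lambda_i \colon C_i \to \F_2^k$ be a linear surjection on a subspace $C_i \leq \F_2^n$ with $\supp \Ker \lambda_i = [n]$.
If
\[
\sum_{x \in [n]} \prod_{i \in [\ell]} v_i(x) = \sum_{j \in [k]} \prod_{i \in [\ell]} \lambda_i(v_i)_j
\qquad \text{for all } v_1 \in C_1, \dotsc, v_\ell \in C_\ell,
\]
then $n \geq \frac{2^\ell}{3} k + 2^{\ell-2}$.
\end{corollary}

\begin{proof}
Choose $v_4,\dotsc,v_\ell$ independently and uniformly at random subject to $\lambda_i(v_i) = (1,\dotsc,1)$, and let $X$ be the set of positions where they all equal $1$.
Each position lies in $X$ with probability $2^{3-\ell}$, so some choice has $|X| \leq 2^{3-\ell} n$.
By Lemma~\ref{lem: image}, the restrictions of $C_1$, $C_2$, $C_3$ to $X$ form a full triple of dimension $k$.
Now apply Theorem~\ref{thm: bound}.
\end{proof}

\subsection{Open problems}

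Three questions remain.
First, the two sides of~\eqref{eq: main} differ by less than $12$.

\begin{problem}
Determine $n_2(k)$ exactly.
\end{problem}

Second, Theorem~\ref{thm: bound} gains nothing from a larger distance except through the terms $s_i$, while the codes of Theorem~\ref{thm: construction} have only one $X$-type stabilizer each.

\begin{problem}
For fixed $d \geq 3$, what is the supremum of the rates of qubit CCZ triples whose codes have distance at least $d$?
Is it smaller than $3/8$?
\end{problem}

Finally, we know that the coefficient of $k$ in Corollary~\ref{cor: more blocks} is sharp only when $\ell = 3$.

\begin{problem}
Find the optimal rate of $\ell$ error-detecting qubit CSS codes with a transversal $(\ell-1)$-fold controlled-$Z$ gate, for $\ell \geq 4$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BH12}
S.~Bravyi and J.~Haah.
Magic-state distillation with low overhead.
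\emph{Phys. Rev. A}, 86:052329, 2012.

\bibitem{CS96}
A.~R. Calderbank and P.~W. Shor.
Good quantum error-correcting codes exist.
\emph{Phys. Rev. A}, 54:1098--1105, 1996.

\bibitem{CH17}
E.~T. Campbell and M.~Howard.
Unified framework for magic state distillation and multiqubit gate synthesis with reduced resource cost.
\emph{Phys. Rev. A}, 95:022316, 2017.

\bibitem{CL26}
C.~Cao and B.~Lackey.
Quantum Lego power-up: Designing transversal gates with tensor networks.
arXiv:2603.03542, 2026.

\bibitem{ET26}
O.~Elishco and I.~Tamo.
Quantum codes with transversal $CCZ$ gates and sublinear $Z$-stabilizers.
arXiv:2606.22472, 2026.

\bibitem{GG25}
L.~Golowich and V.~Guruswami.
Asymptotically good quantum codes with transversal non-Clifford gates.
In \emph{Proc. 57th ACM Symposium on Theory of Computing}, 2025.

\bibitem{HH18}
J.~Haah and M.~B. Hastings.
Codes and protocols for distilling $T$, controlled-$S$, and Toffoli gates.
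\emph{Quantum}, 2:71, 2018.

\bibitem{HHPW17}
J.~Haah, M.~B. Hastings, D.~Poulin, and D.~Wecker.
Magic state distillation with low space overhead and optimal asymptotic input count.
\emph{Quantum}, 1:31, 2017.

\bibitem{Jo13}
C.~Jones.
Multilevel distillation of magic states for quantum computing.
\emph{Phys. Rev. A}, 87:042305, 2013.

\bibitem{KT19}
A.~Krishna and J.-P. Tillich.
Towards low overhead magic state distillation.
\emph{Phys. Rev. Lett.}, 123:070507, 2019.

\bibitem{MS77}
F.~J. MacWilliams and N.~J.~A. Sloane.
\emph{The Theory of Error-Correcting Codes}.
North-Holland, Amsterdam, 1977.

\bibitem{NH22}
S.~Nezami and J.~Haah.
Classification of small triorthogonal codes.
\emph{Phys. Rev. A}, 106:012437, 2022.

\bibitem{Ng25}
Q.~T. Nguyen.
Good binary quantum codes with transversal CCZ gate.
In \emph{Proc. 57th ACM Symposium on Theory of Computing}, 2025.

\bibitem{PR13}
A.~Paetznick and B.~W. Reichardt.
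Universal fault-tolerant quantum computation with only transversal gates and error correction.
\emph{Phys. Rev. Lett.}, 111:090505, 2013.

\bibitem{St96}
A.~Steane.
Multiple-particle interference and quantum error correction.
\emph{Proc. R. Soc. Lond. A}, 452:2551--2577, 1996.

\bibitem{VB19}
M.~Vasmer and D.~E. Browne.
Three-dimensional surface codes: Transversal gates and fault-tolerant architectures.
\emph{Phys. Rev. A}, 100:012312, 2019.

\bibitem{WHY24}
A.~Wills, M.-H. Hsieh, and H.~Yamasaki.
Constant-overhead magic state distillation.
arXiv:2408.07764, 2024.

\end{thebibliography}

\end{document}
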